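\documentclass[twocolumn,amsmath,amssymb,aps,prd,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sin}{S_{\rm inner}}
\newcommand{\SdS}{S_{\rm dS}}

\begin{document}

\title{Sharp entropy bounds for regular Schwarzschild black holes\\ and entropy release without Minkowski breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regular Schwarzschild black holes of Ovalle, Casadio, and Kamenshchik are labelled by $N$ exponents $n_i$. Their inner horizon carries a formal entropy $\Sin$, which Lobo and Rodrigues evaluated for examples with $N=1,2$ and argued to be quantized and released through Minkowski breaking. We treat all $N$ analytically by writing the mass function as the tail distribution of a sum of exponential random variables. The inner horizon is always unique and nondegenerate. For every set of distinct integer exponents $n_i\ge3$ we prove that $\SdS<\Sin\le\frac52\SdS$, where $\SdS=3\pi/\Lambda$ is the de Sitter entropy of the core. Both constants are optimal, and equality holds only for the exponents $\{3,4\}$. For arbitrary positive exponents, the entropy is released completely if and only if $\sum_i1/n_i\to\infty$. Minkowski breaking, whose asymptotics we obtain for all $N$, is one way to meet this condition. We construct another, which obeys the null convergence condition, keeps a de Sitter centre at all finite times, and tends to the Schwarzschild geometry. When $N$ is unrestricted the integer spectrum is dense in $[0,A/4]$, and infinite sets of exponents attain every intermediate value. We also prove the uniqueness of the inner horizon that was assumed in recent work on the rotating family.
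\end{abstract}

\maketitle

\section{Introduction}

Gravitational collapse ends in geodesic incompleteness whenever the hypotheses of Penrose's theorem hold~\cite{Penrose}. Regular black holes~\cite{Bardeen,Dymnikova,Hayward} give up one of those hypotheses and place a de Sitter core where the singularity would be. The price is a second, inner horizon. Any account of how such an object turns into a Schwarzschild black hole has to say what becomes of that horizon.

Ovalle, Casadio, and Kamenshchik (OCK) made this question concrete~\cite{Ovalle24,Ovalle25,OCK}. Their interiors depend on $N$ exponents $n_i$, are regular for $n_i>2$, and join the exact Schwarzschild exterior at the event horizon $r=h$. During collapse at fixed $N$ the exponents decrease. The centre becomes singular when the smallest one reaches $2$. When it reaches $0$, the inner horizon $r=h_{\rm c}$ disappears and the metric function jumps at the origin, which is the effect they call Minkowski breaking.

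Lobo and Rodrigues~\cite{LR} assigned to the inner horizon the entropy $\Sin=\pi h_{\rm c}^2$ and followed its release. For $N=1$ they found about $59\%$ of $A/4=\pi h^2$ at $n=3$, the whole of $A/4$ as $n\to\infty$, and $h_{\rm c}/h\simeq(2/3)^{1/n}$ as $n\to0$. They treated some $N=2$ states numerically, and proposed that integer exponents quantize the entropy and may count black hole microstates. Later papers compared this picture with de Sitter thermodynamics~\cite{Volovik,LR2} and extended it to rotation~\cite{OvalleKerr,LOR}.

Little has been established for general $N$. The uniqueness of the inner horizon is stated without proof in Ref.~\cite{Ovalle25} and is a hypothesis in Ref.~\cite{LOR}. The bound proved under that hypothesis reduces, at zero spin, to $0<\Sin<A/4$. We know of no quantitative estimate that covers all $N$.

In this paper we supply such estimates. Let $\Lambda$ be the effective cosmological constant of the core and $\SdS$ its Gibbons--Hawking entropy~\cite{GH}. Our main result is that, for every $N\ge1$ and all integers $3\le n_1<\dots<n_N$,
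\begin{equation}
\SdS<\Sin\le\frac52\,\SdS ,
\label{main}
\end{equation}
where
\begin{equation}
\SdS=\frac{3\pi}{\Lambda}=\frac A4\prod_{i=1}^N\frac{n_i-2}{n_i+1}.
\label{SdS}
\end{equation}
Equality holds only for the exponents $\{3,4\}$, and $\Sin/\SdS\to1$ uniformly as $\Lambda h^2\to\infty$. For real exponents we show that complete release is equivalent to the divergence of $\sum_i1/n_i$. Two conclusions drawn at fixed $N$ then fail in the full family: the entropy can be released without Minkowski breaking, and its spectrum is not discrete.

As in Refs.~\cite{LR,LOR}, $\Sin$ is a formal geometric entropy, and by ``release'' we mean its decrease. Our results concern the geometry and do not assume the generalized second law. Mass functions have been modelled on probability distributions before~\cite{Balart,Azreg}, and the probabilistic tools we use are standard~\cite{Feller,Prekopa}. The new ingredient is the convolution structure of the OCK family.

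Section~\ref{sec:model} derives that structure, and Sec.~\ref{sec:entropy} obtains the entropy bounds. The two routes to complete release are analysed in Sec.~\ref{sec:cascade}. Section~\ref{sec:spectrum} treats the spectrum, state counting and rotation, and Sec.~\ref{sec:conclusion} concludes. The proof of the constant $5/2$ is given in the Appendix. We use Planck units.

\section{Regular Schwarzschild black holes with arbitrary $N$}\label{sec:model}

In ingoing coordinates the metric is
\begin{equation}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{2m}{r}.
\label{metric}
\end{equation}
Write $m=\cM\mu$, with $h=2\cM$, and set $x=r/h=e^{-u}$. Outside the event horizon $\mu=1$. Inside, the OCK profile with exponents $\nu=\{n_1,\dots,n_N\}$ is~\cite{OCK}
\begin{equation}
\mu=x^3\prod_{i}\frac{n_i+1}{n_i-2}
+3(-1)^N\sum_{k}\frac{x^{n_k+1}}{n_k-2}\prod_{i\ne k}\frac{n_i+1}{n_k-n_i}.
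\label{OCK}
\end{equation}

The alternating signs make this expression hard to estimate, so we first rewrite it. Let $E_0,E_1,\dots$ be independent exponential random variables of unit mean, let $\langle\cdot\rangle$ denote their average, and define
\begin{equation}
T=\sum_{i=1}^N\frac{E_i}{n_i+1}.
\end{equation}
Then, for all $r>0$,
\begin{equation}
\mu=\Pr\Bigl(\frac{E_0}{3}+T>u\Bigr)=\bigl\langle\min\{1,(xe^{T})^3\}\bigr\rangle .
\label{rep}
\end{equation}
To see this, put $\lambda_0=3$ and $\lambda_i=n_i+1$. The density of $E_0/3+T$ has Laplace transform $\prod_j\lambda_j/(\lambda_j+z)$. For $u\ge0$, partial fractions give the tail probability
\begin{equation}
\sum_{k=0}^Ne^{-\lambda_ku}\prod_{j\ne k}\frac{\lambda_j}{\lambda_j-\lambda_k},
\end{equation}
which is Eq.~\eqref{OCK} term by term. Averaging over $E_0$ first gives the second form in Eq.~\eqref{rep}. Each OCK interior is therefore a positive superposition of uniform balls of mass $\cM$ and radius $he^{-T}$. The randomness is only a device for calculation.

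Equation~\eqref{rep} defines a $C^N$ profile for all real $n_i>-1$, repeated or not. For $u>0$, $1-\mu$ is the integral of $\prod_j\lambda_je^{-\lambda_js_j}$ over the simplex $s_j\ge0$, $\sum_js_j\le u$, so it is analytic in the exponents. The poles of Eq.~\eqref{OCK} at $n_i=n_k$ and $n_i=2$ are thus removable. For $N=1$ the latter fact was noted in Ref.~\cite{LOR}.

When all $n_i>2$, define
\begin{equation}
\cP=\prod_i\frac{n_i-2}{n_i+1}=\frac{3}{\Lambda h^2},\qquad U=\sum_i\frac{E_i}{n_i-2}.
\end{equation}
We have $\langle e^{3T}\rangle=1/\cP$. Weighting the average by $\cP e^{3T}$ lowers each exponential rate by $3$, which turns $T$ into $U$. Hence
\begin{equation}
f=1-\frac{x^2}{\cP}\,Q(x),\qquad Q(x)=\bigl\langle\min\{1,(xe^{U})^{-3}\}\bigr\rangle .
\label{Q}
\end{equation}
Since $Q(0^+)=1$, the core is de Sitter with cosmological constant $\Lambda$.

Let $w=\Pr(U<u)$ and $p=dw/du$. Differentiation gives the energy density $\rho=m'/(4\pi r^2)=\Lambda w/8\pi$, which decreases outward, together with
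\begin{equation}
\frac{f'}{r}=\Lambda\Bigl(\frac Q3-w\Bigr),\qquad f''=\Lambda\Bigl(p-\frac{2Q}{3}\Bigr).
\end{equation}
Here $0\le w\le Q\le1$. Also $0\le p\le\min_i(n_i-2)$, because a convolution of probability densities is bounded by the supremum of any factor. The Kretschmann scalar
\begin{equation}
K=f''^2+\frac{4f'^2}{r^2}+\frac{4(1-f)^2}{r^4}
\end{equation}
is therefore bounded. In particular,
\begin{equation}
K\le\tfrac{29}{9}\Lambda^2\quad\text{everywhere, if }3\in\nu .
\label{K}
\end{equation}

The same expression for $K$ holds when the exponents depend on $v$. The null convergence condition then amounts to $\partial_vm\ge0$ and $\partial_r\rho\le0$~\cite{WangWu}. Lowering an exponent increases $T$, so both hold for any nonincreasing functions $n_i(v)>2$. These functions may cross: the singularities at $n_i=n_k$ reported in Refs.~\cite{Ovalle25,OCK} cancel between the terms of Eq.~\eqref{OCK}.

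\section{Inner-horizon entropy: bounds for all $N$}\label{sec:entropy}

In the first two subsections the $n_i$ are arbitrary positive reals.

\subsection{Uniqueness of the inner horizon}

Horizons are the zeros of
\begin{equation}
\psi(u)=\ln(1-f)=u+\ln\mu .
\end{equation}
By Eq.~\eqref{rep}, $\mu$ is the convolution of $\min\{1,e^{-3u}\}$ with $N$ exponential densities. All these functions are log-concave, and convolution preserves log-concavity~\cite{Prekopa}. Thus $\psi$ is concave. The matching at $r=h$ gives $\psi(0)=0$ and $\psi'(0)=1$.

For $0<\epsilon\le2$ with $\epsilon<\min_in_i$, the inequality $\min\{1,y^3\}\le y^{1+\epsilon}$ yields
\begin{equation}
\psi(u)\le-\epsilon u+\sum_i\ln\frac{n_i+1}{n_i-\epsilon},
\label{chernoff}
\end{equation}
so $\psi\to-\infty$. It follows that $\psi$ has exactly one positive zero $u_{\rm c}$, and that $\psi'(u_{\rm c})<0$. The inner horizon $h_{\rm c}=hx_{\rm c}=he^{-u_{\rm c}}$ is unique, and its surface gravity has magnitude
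\begin{equation}
\kappa_{\rm inner}=-\frac{\psi'(u_{\rm c})}{2h_{\rm c}}>0 .
\label{kappa}
\end{equation}
We also obtain a test that will be used repeatedly: for $0<x<1$,
\begin{equation}
f(x)\le0\iff x_{\rm c}\le x ,
\label{test}
\end{equation}
and likewise with strict inequalities.

\subsection{Composition law and release criterion}

Let $\cF(\nu)=\Sin/(A/4)=x_{\rm c}^2$ be the entropy fraction. Lowering an exponent strictly increases $\mu$ on $0<r<h$. By Eq.~\eqref{test}, $\cF$ is therefore strictly increasing in each $n_i$.

Now join two lists of exponents $\nu$ and $\nu'$, keeping repetitions. Their variables $T$ add and are independent. Since $\min\{1,yz\}\ge\min\{1,y\}\min\{1,z\}$, Eq.~\eqref{rep} gives
\begin{equation}
\psi_{\nu\cup\nu'}(u+u')\ge\psi_\nu(u)+\psi_{\nu'}(u').
\end{equation}
Taking $u$ and $u'$ at the two inner horizons, we find the composition law
\begin{equation}
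\cF(\nu\cup\nu')\le\cF(\nu)\,\cF(\nu').
\label{comp}
\end{equation}
Every added exponent thus releases entropy.

For a single exponent $n\ne2$, evaluation at $x=(2/3)^{1/n}$ gives
\begin{equation}
f=\frac{n+1}{n-2}\left[\frac{n}{n+1}-\Bigl(\frac49\Bigr)^{1/n}\right].
\end{equation}
This is negative, because $(1+1/n)^n$ is increasing and equals $9/4$ at $n=2$. By continuity $f\le0$ at $n=2$ as well. Hence $\cF(\{n\})\le(4/9)^{1/n}$ for all $n>0$, and Eq.~\eqref{comp} extends this bound to any $N$.

For a lower bound, let $\sigma=\sum_i1/n_i$ and take $\epsilon=\min\{2,1/(2\sigma)\}$ in Eq.~\eqref{chernoff}. Then $\epsilon\le n_i/2$, so each logarithm is at most $2(1+\epsilon)/n_i$. This gives $u_{\rm c}\le2\sigma(1+1/\epsilon)\le3\sigma+4\sigma^2$. Altogether,
\begin{equation}
e^{-6\sigma-8\sigma^2}\le\cF\le\Bigl(\frac49\Bigr)^{\sigma},\qquad\sigma=\sum_{i=1}^N\frac1{n_i}.
\label{sigma}
\end{equation}
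The constants do not depend on $N$. Along any sequence of states, therefore,
\begin{equation}
\begin{aligned}
\Sin\to0&\iff\sigma\to\infty,\\
\Sin\to A/4&\iff\sigma\to0 .
\end{aligned}
\label{criterion}
\end{equation}

\subsection{Comparison with the de Sitter entropy}

For regular states, Eq.~\eqref{Q} gives
\begin{equation}
\cR(\nu)\equiv\frac{\Sin}{\SdS}=\frac{\cF}{\cP}=\frac1{Q(x_{\rm c})}.
\label{R}
\end{equation}
Since $Q(x_{\rm c})<1$, the lower bound in Eq.~\eqref{main} follows. It only expresses that the density decreases outward.

The upper bound is more delicate, and has no analogue for real exponents: as $n_1\to2^+$, $\cP$ vanishes while $\cF$ does not. For distinct integers $n_i\ge3$, we prove in the Appendix that $\cR\le5/2$, with equality only at $\nu=\{3,4\}$. That state has $h_{\rm c}=h/2$ and $\cP=1/10$.

The bound improves when the core is strongly curved. For the single exponent $3$, $Q$ equals $1-3x/4$ for $x\le1$ and $1/(4x^3)$ for $x\ge1$, so $Q\ge1-3x/4$ everywhere. Adding the exponent $3$ to an integer state, if it is absent, can only lower $Q$. Averaging over the other exponents then gives
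\begin{equation}
Q_\nu(x)\ge1-\tfrac34xW,\qquad W=\prod_{n\in\nu,\;n\ge4}\frac{n-2}{n-3}.
\end{equation}
Writing $k=n-2$, we have
\begin{equation}
W^3\cP\le\prod_{k=2}^\infty\frac{k^4}{(k-1)^3(k+3)}=24 ,
\end{equation}
because each factor exceeds $1$ and the product telescopes. Now use $\cR-1=\cR[1-Q(x_{\rm c})]$, $x_{\rm c}=\sqrt{\cR\cP}$ and $\cR\le5/2$. The result is
\begin{equation}
0<\cR-1\le\tfrac34\bigl(\tfrac52\bigr)^{3/2}24^{1/3}\,\cP^{1/6}<9\,\cP^{1/6}.
\label{asym}
\end{equation}
The product~\eqref{SdS} is thus an asymptotically exact formula for $\Sin$ as $\cP\to0$, uniformly over all integer states. In particular, the lower constant in Eq.~\eqref{main} is optimal too.

\section{Minkowski breaking and the regular entropy cascade}\label{sec:cascade}

If $n_1$ is the smallest exponent, then $\sigma\le N/n_1$. Complete release therefore requires that $n_1$ approach zero or that $N$ be unbounded. We examine the two cases in turn.

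\subsection{Minkowski breaking for arbitrary $N$}

Let $n_1=n\to0^+$ with the other exponents fixed and positive, and put $Y=E_0/3+\sum_{i\ge2}E_i/(n_i+1)$. Averaging over $E_1$ first in Eq.~\eqref{rep} gives
\begin{equation}
1-f=e^{-nu}B(u),\qquad B(u)=\bigl\langle e^{(1+n)\min\{Y,u\}}\bigr\rangle .
\label{B}
\end{equation}
For small $n$, $B(u)$ increases to
\begin{equation}
C(n)=\frac{3}{2-n}\prod_{i\ge2}\frac{n_i+1}{n_i-n}.
\end{equation}

Fix $\delta>0$ smaller than $2$ and than every $n_i$ with $i\ge2$. Both $C(n)-B(u)$ and $B'(u)/(1+n)$ are bounded by the contribution of $Y>u$ to $\langle e^{(1+n)Y}\rangle$, which is at most $e^{-\delta u}C(n+\delta)$. Equation~\eqref{sigma} gives $u_{\rm c}\ge\ln(3/2)/n$, so these terms are exponentially small at the horizon. From $nu_{\rm c}=\ln B(u_{\rm c})$ and Eq.~\eqref{kappa} we obtain
\begin{equation}
\frac{h_{\rm c}}{h}\simeq C(n)^{-1/n},\qquad\kappa_{\rm inner}\simeq\frac{n}{2h}\,C(n)^{1/n},
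\label{MB}
\end{equation}
with relative errors $O(e^{-c/n})$ for some $c>0$.

At $n=0$, Eq.~\eqref{B} shows that $f(0^+)$ jumps from $1$ to $1-C_0$, where
\begin{equation}
C_0=\frac32\prod_{i\ge2}\Bigl(1+\frac1{n_i}\Bigr).
\end{equation}
For large $h$ the surface gravity reaches the Planck value at $n\simeq\ln C_0/\ln h$. The size of the jump thus fixes the onset of the quantum regime, and both depend on all the remaining exponents. For $N=1$, Eq.~\eqref{MB} gives $h_{\rm c}/h\sim e^{-1/2}(2/3)^{1/n}$, which is the estimate of Ref.~\cite{LR} with its prefactor restored.

On this route the centre is already singular at $n_1=2$. There $\sigma\le N/2$, so by Eq.~\eqref{sigma} a fraction of $A/4$ that is independent of the mass is still stored when the curvature diverges.

\subsection{Complete release with a regular centre}

The second route avoids this. An exponent at infinity contributes nothing to $T$ or $U$, so $N$ can change continuously. Let $\chi(y)$ be smooth and nondecreasing, equal to $0$ for $y\le0$ and to $1$ for $y\ge1$. Keep $n_1=3$ and $n_2=4$, and set
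\begin{equation}
\frac{1}{n_i(v)-2}=\frac{\chi(v/h-i)}{i},\qquad i\ge3 .
\label{path}
\end{equation}
At any time only finitely many exponents are finite. At $v=(N+1)h$, with $N\ge2$, the state is $\{3,4,\dots,N+2\}$.

As a function of $u$, $Q$ is an average of translates of $Q_{\{3,4\}}$, which has two bounded continuous derivatives. The translations and $\cP$ are smooth in $v$, so the metric is $C^2$ for $r>0$. No exponent increases, so the null convergence condition holds. At every finite $v$ the centre is de Sitter, $f(v,0)=1$, and the curvature obeys Eq.~\eqref{K}.

At the integer stages, Eqs.~\eqref{SdS} and~\eqref{asym} give
\begin{equation}
\Sin=\frac A4\,\frac{6\,[1+O(N^{-1/2})]}{(N+1)(N+2)(N+3)},
\end{equation}
and $\Sin$ is monotone in between. Moreover, Markov's inequality gives
\begin{equation}
0\le1-\frac{m}{\cM}\le e^u\langle e^{-T}\rangle=\frac hr\,\frac{4}{N+4}.
\label{toSch}
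\end{equation}
The whole entropy is released, and the metric tends to Schwarzschild at every $r>0$, although no exponent ever falls below $3$.

The central curvature grows without bound as $v\to\infty$, but it does so at essentially the least possible rate for the entropy released. Any interior of the form~\eqref{metric} with $\partial_r\rho\le0$ and central density $\Lambda/8\pi$ has $1=2m(h_{\rm c})/h_{\rm c}\le\Lambda h_{\rm c}^2/3$, that is, $\Lambda\ge3\pi/\Sin$. Every integer state is within a factor $5/2$ of this minimum, and the stages of the cascade saturate it asymptotically. Once an integer state has reached the Planck value $\Lambda\ge1$, it retains only
\begin{equation}
\Sin\le\frac{15\pi}{2}<24 ,
\end{equation}
whatever its mass.

Like the OCK evolution, Eq.~\eqref{path} prescribes a geometry and is not derived from a matter Lagrangian. We make no claim of geodesic completeness. A shrinking homogeneous de Sitter bubble was considered by Volovik~\cite{Volovik}. The present construction realizes a shrinking core within the OCK family, with continuous curvature.

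\section{Entropy spectrum and area quantization}\label{sec:spectrum}

\subsection{Density of the integer spectrum}

Fix $\beta>1$ and take the block of exponents $\{j,j+1,\dots,\lfloor\beta j\rfloor\}$. As $j\to\infty$, the mean of $T$ tends to $\ln\beta$ and its variance to zero. By Eq.~\eqref{rep}, $1-f\to\min\{1/x,\beta^3x^2\}$ pointwise, and Eq.~\eqref{test} gives
\begin{equation}
\cF\longrightarrow\beta^{-3}.
\end{equation}
The entropies of the finite integer states are therefore dense in $[0,A/4]$. The example also shows that large $N$ and large $n_i$ do not imply $\Sin\to A/4$, as was expected in Ref.~\cite{LR}. The block $\{j,\dots,2j\}$ stores only one eighth of $A/4$ in the limit.

The remaining values are reached at $N=\infty$, a limit anticipated in Ref.~\cite{OCK}. Let $\nu$ be an infinite set of integers $n\ge3$ with $\sigma<\infty$. Then $T$ and $U$ converge and $\cP>0$. Equations~\eqref{rep}, \eqref{Q} and~\eqref{chernoff} pass to the limit, as does concavity. For every $N$, $\mu$ is an average of translates of a function with $N$ bounded continuous derivatives. The black hole is thus $C^\infty$ for $r>0$, with a de Sitter core and a unique inner horizon.

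Given $\cF_*\in(0,1)$, start from the empty set and run through $n=3,4,\dots$. Let $\nu_n$ be the set retained before step $n$, and retain $n$ exactly when $\cF(\nu_n\cup\{n\})>\cF_*$. The resulting set $\nu$ is nonempty, since $\cF(\{n\})\to1$. By Eq.~\eqref{sigma} it has $\sigma<\infty$, so infinitely many integers are rejected.

For both $\nu_n$ and $\nu_n\cup\{n\}$, the variable $T$ converges in mean to that of $\nu$. By Eq.~\eqref{test}, both entropy fractions converge to $\cF(\nu)$. The first stays above $\cF_*$, while the second is at most $\cF_*$ at each rejection. Hence $\cF(\nu)=\cF_*$: every entropy in $(0,A/4)$ belongs to a regular black hole with integer exponents.

\subsection{Consequences for state counting}

Reference~\cite{LR} suggests that a curvature cutoff could make the number of states finite. It cannot. The infinitely many states $\{3,n\}$ all have $\Lambda\le30/h^2$, so by Eq.~\eqref{K} their curvature is uniformly small for a large black hole.

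One may instead impose $n_i\le n_{\max}$ directly, leave $N$ free, and choose $n_{\max}$ so that the count reproduces $A/4$~\cite{LR}. There are $2^{n_{\max}-2}$ subsets, so $n_{\max}\simeq A/(4\ln2)$. In a uniformly chosen subset, each exponent is present independently with probability $1/2$. The quantity $\ln(1/\cP)$ then has mean
\begin{equation}
\frac12\sum_{n=3}^{n_{\max}}\ln\frac{n+1}{n-2}=\frac12\ln\frac{n_{\max}^3-n_{\max}}{6}
\end{equation}
and variance at most $\frac14\sum_{k\ge1}9/k^2<4$. By Chebyshev's inequality, it lies within $z$ of its mean for all but a fraction $4/z^2$ of the subsets. Equation~\eqref{main} then shows that a typical state has
\begin{equation}
\Sin\sim A^{-1/2},\qquad\Lambda\sim A^{1/2}.
\end{equation}
This ensemble is dominated by geometries with a sub-Planckian inner horizon and a trans-Planckian core.

\subsection{Extension to the rotating family}

The rotating black holes of Refs.~\cite{OvalleKerr,LOR} use the same profile $m=\cM\mu$, now with $h=r_+$, where $r_\pm=\cM\pm\sqrt{\cM^2-a^2}$ and $0<|a|<\cM$. Their horizons are the zeros of
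\begin{equation}
\Delta=r^2-2rm+a^2=2\cM r\,(\Phi-\mu),
\end{equation}
where
\begin{equation}
\Phi=\frac{e^{-u}+be^{u}}{1+b},\qquad b=\frac{r_-}{r_+}.
\end{equation}
Since $\ln\Phi$ is convex, $\ln\mu-\ln\Phi$ is concave in $u$. It vanishes at $u=0$ with slope $(1-b)/(1+b)>0$, and it is negative at $r=r_-$, where $\Phi=1$. For every $N$ and all $n_i>-1$, $\Delta$ therefore has exactly one zero in $(0,h)$. That zero is simple and exceeds $r_-$.

This proves, for the whole OCK family, the single-root hypothesis in Theorem~1 of Ref.~\cite{LOR} and the nondegeneracy assumed in its transport equation. At fixed $\cM$ and $a$, lowering or adding an exponent raises $\mu$, and so strictly lowers the excess entropy $\pi(h_{\rm c}^2-r_-^2)$. Along the stationary states $\{3,\dots,N+2\}$, Eq.~\eqref{toSch} gives $h_{\rm c}\to r_-$, and the excess tends to zero.

\section{Conclusions}\label{sec:conclusion}

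We have determined the inner-horizon entropy of every integer OCK black hole up to an optimal factor. It lies between $3\pi/\Lambda$ and $15\pi/(2\Lambda)$, and its ratio to the lower value tends to one as the core contracts. For real exponents, complete release and saturation at $A/4$ are both decided by the sum $\sum_i1/n_i$.

These results delimit the picture of Ref.~\cite{LR}. At fixed $N$, complete release does require the approach to Minkowski breaking, described by Eq.~\eqref{MB}. When $N$ may grow, the same entropy is released through de Sitter cores without violating the null convergence condition, and only an amount of order unity in Planck units remains when the curvature becomes Planckian. Integer exponents alone do not quantize the entropy. A discrete spectrum needs a further restriction on the states.

We have not shown that $\Sin$ is a thermodynamic entropy or that its decrease is accompanied by radiation. In the spherical evolutions considered here the exterior is exactly Schwarzschild throughout. Which route a given matter model follows, and how mass inflation affects it, remain open questions.

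\appendix

\section{The optimal constant $5/2$}

Let $\nu$ be a nonempty finite set of distinct integers $n\ge3$, with smallest element $n_1$. We use two facts. Since $\cP$ is multiplicative, Eq.~\eqref{comp} gives
\begin{equation}
\cR(\nu\cup\nu')\le\cR(\nu)\,\cR(\nu'),
\label{Rcomp}
\end{equation}
with $\cR(\emptyset)=1$. By Eqs.~\eqref{Q} and~\eqref{test}, for $0<x_0<1$,
\begin{equation}
\frac{x_0^2}{\cP}\,Q(x_0)\ge1\ \Longrightarrow\ \cR\le\frac{x_0^2}{\cP},
\label{cert}
\end{equation}
and a strict hypothesis gives a strict conclusion.

\medskip\noindent\textit{Large exponents do not raise $\cR$.}
Put $j=n_1-2$. For the single exponent $n_1$,
\begin{equation}
Q(x)=\begin{cases}1-3x^j/(j+3),&x\le1,\\ j\,x^{-3}/(j+3),&x\ge1 .\end{cases}
\end{equation}
As a function of $x^j$ this is $C^1$, convex and strictly decreasing. The function $Q_\nu$ is an average of its rescalings, so it too is convex and strictly decreasing in $x^j$.

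Add an exponent $n=k+2>n_1$, and take $x_0=x_{\rm c}(\nu)\sqrt{k/(k+3)}$, so that $x_0^2/\cP(\nu\cup\{n\})=\cR(\nu)$. With $E$ a unit exponential variable, Jensen's inequality gives
\begin{align}
Q_{\nu\cup\{n\}}(x_0)&=\bigl\langle Q_\nu(x_0e^{E/k})\bigr\rangle\nonumber\\
&\ge Q_\nu\Bigl(x_0\Bigl[\frac{k}{k-j}\Bigr]^{1/j}\Bigr).
\end{align}
The right side is at least $Q_\nu(x_{\rm c})=1/\cR(\nu)$ provided that
\begin{equation}
\Bigl(\frac{k}{k-j}\Bigr)^2\le\Bigl(\frac{k+3}{k}\Bigr)^j .
\label{cond}
\end{equation}
In that case Eq.~\eqref{cert} yields $\cR(\nu\cup\{n\})\le\cR(\nu)$, strictly if Eq.~\eqref{cond} is strict. For $n_1=3$ the condition is $k^2-5k+3\ge0$, which holds strictly for $n\ge7$. For $n_1=4$ it is $k\ge6$, that is, $n\ge8$.

\begin{table*}[t]
\caption{Trial points for Eq.~\eqref{cert}. The polynomials follow from Eqs.~\eqref{OCK} and~\eqref{Q}. The fifth column is exact and the sixth is rounded down. Their product is at least $1$ in every row, so the fifth column is an upper bound on $\cR$. For $\{3,4\}$ the trial point is the exact root.}
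\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcllll}
$\nu$&$1/\cP$&$Q(x)$ for $x\le1$&$x_0$&$x_0^2/\cP$&$Q(x_0)$\\
\hline
$\{3\}$&$4$&$1-3x/4$&$0.78$&$2.4336$&$0.415$\\
$\{3,4\}$&$10$&$1-3x/2+3x^2/5$&$0.5$&$2.5$&$0.4$\\
$\{3,5\}$&$8$&$1-9x/8+x^3/4$&$0.55$&$2.42$&$0.422$\\
$\{3,6\}$&$7$&$1-x+x^4/7$&$0.58$&$2.3548$&$0.436$\\
$\{3,4,5\}$&$20$&$1-9x/4+9x^2/5-x^3/2$&$0.35$&$2.45$&$0.411$\\
$\{3,4,6\}$&$35/2$&$1-2x+6x^2/5-x^4/7$&$0.37$&$2.39575$&$0.421$\\
$\{3,5,6\}$&$14$&$1-3x/2+x^3-3x^4/7$&$0.4$&$2.24$&$0.453$\\
$\{3,4,5,6\}$&$35$&$1-3x+18x^2/5-2x^3+3x^4/7$&$0.26$&$2.366$&$0.430$\\
\hline
$\{4\}$&$5/2$&$1-3x^2/5$&$0.83$&$1.72225$&$0.586$\\
$\{4,5\}$&$5$&$1-9x^2/5+x^3$&$0.6$&$1.8$&$0.568$\\
$\{6\}$&$7/4$&$1-3x^4/7$&$0.88$&$1.3552$&$0.742$\\
$\{7\}$&$8/5$&$1-3x^5/8$&$0.9$&$1.296$&$0.778$\\
$\{6,7\}$&$14/5$&$1-15x^4/7+3x^5/2$&$0.7$&$1.372$&$0.737$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

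\medskip\noindent\textit{The case $n_1=3$.}
We have $\cR(\nu)\le\cR(\nu\cap\{3,4,5,6\})$, strictly if $\nu$ contains any larger exponent. The first eight rows of Table~\ref{tab} cover all the possibilities. They give $\cR\le5/2$, with equality only for $\nu=\{3,4\}$.

\medskip\noindent\textit{The case $n_1=4$.}
We may discard the exponents $n\ge8$. Equation~\eqref{Rcomp} and the last five rows of Table~\ref{tab} then give
\begin{align}
\cR(\nu)&\le\cR(\nu\cap\{4,5\})\,\cR(\nu\cap\{6,7\})\nonumber\\
&\le1.8\times1.372<5/2 .
\end{align}

\medskip\noindent\textit{The case $n_1\ge5$.}
With sums over $n\in\nu$, define
\begin{equation}
s=\sum\frac1{n^2},\quad L=\sum\ln\Bigl(1+\frac1n\Bigr),\quad D=\sum d(n),
\end{equation}
where $d(n)=-\frac12\ln(1-2/n)-1/n>0$. Then
\begin{equation}
\tfrac12\ln\cR=\sigma+\tfrac12L+D-u_{\rm c}.
\label{lnR}
\end{equation}
Since $\frac12\ln\frac52>0.458$, it suffices to bound the right side by $0.454$.

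The function $n\ln(1+1/n)$ increases and $n\,d(n)$ decreases. Their values at $n=5$ give
\begin{equation}
0.91\,\sigma\le L\le\sigma,\qquad D\le0.28\,\sigma .
\label{est1}
\end{equation}
Because the exponents are distinct, we also have
\begin{align}
D&\le\sum_{n\ge5}d(n)=\tfrac{25}{12}-\gamma-\tfrac12\ln12<0.264,\label{est2}\\
s&\le\frac\sigma8+\sum_{n=5}^7\Bigl(\frac1{n^2}-\frac1{8n}\Bigr)<\frac\sigma8+0.025,\label{est3}
\end{align}
where $\gamma$ is Euler's constant.

Suppose first that $\sigma\le0.44$. For a single exponent,
\begin{equation}
(n-2)f=(n+1)(1-x^2)-3(1-x^n).
\end{equation}
Take $x=e^{-3/(4n)}$ with $n\ge5$. The inequality $1-e^{-y}\le2y/(2+y)$ bounds the first term by $6(n+1)/(4n+3)\le36/23<1.57$, whereas $3(1-e^{-3/4})>1.58$. Thus $u_{\rm c}(\{n\})\ge3/(4n)$, and Eq.~\eqref{comp} gives $u_{\rm c}\ge3\sigma/4$.\footnote{The same estimate gives $\cF(\{4,100\})\le\frac23e^{-3/200}<0.657$, so the value $0.661$ listed in Table~II of Ref.~\cite{LR} is slightly too large.} Equations~\eqref{lnR} and~\eqref{est1} now yield $\frac12\ln\cR\le1.03\,\sigma<0.454$.

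For $\sigma\ge0.44$, weight the average in Eq.~\eqref{rep} by $e^{T-L}$. This turns $T$ into $V=\sum_iE_i/n_i$, which has mean $\sigma$ and variance $s$, and gives
\begin{equation}
e^{\psi(u)}=e^L\Bigl\langle\exp\bigl[-\tfrac12(u-V)-\tfrac32|u-V|\bigr]\Bigr\rangle .
\end{equation}
By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation}
\psi(u)\ge L-\tfrac12(u-\sigma)-\tfrac32\sqrt{(u-\sigma)^2+s}.
\end{equation}
Choose $u=\sigma+L/2-\eta$ with $0<\eta<\sigma$. Squaring shows that the right side is nonnegative when
\begin{equation}
3L\eta-2\eta^2\ge\tfrac94s .
\label{eta}
\end{equation}
In that case $u_{\rm c}\ge u$, and Eq.~\eqref{lnR} gives $\frac12\ln\cR\le D+\eta$.

For $0.44\le\sigma\le0.55$, take $\eta=0.30$. By Eqs.~\eqref{est1} and~\eqref{est3}, condition~\eqref{eta} follows from $0.53775\,\sigma\ge0.23625$, which holds in this range. Here $D\le0.154$, so $D+\eta\le0.454$.

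For $\sigma\ge0.55$, take $\eta=0.19$. Condition~\eqref{eta} follows from $0.23745\,\sigma\ge0.12845$, which again holds, and Eq.~\eqref{est2} gives $D+\eta<0.454$.

Hence $\cR<5/2$ whenever $n_1\ge5$. This completes the proof of Eq.~\eqref{main}.

\end{document}
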